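# A short proof of the Kamiński–Kowalik theorem, for every maximum degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kamiński and Kowalik proved that, for $4\le\Delta\le7$, one can properly color more than Vizing's fraction $\Delta/(\Delta+1)$ of the edges of a connected simple graph of maximum degree $\Delta$ with $\Delta$ colors, unless the graph is $K_5$ or $K_7$. We give a short, self-contained proof of their theorem, including the polynomial-time algorithm. The proof consists of one Vizing fan argument and a greedy deletion procedure. It improves their constants for $\Delta=5,6,7$, and it works for every $\Delta\ge4$, which answers two of their questions.

## 1. Introduction

All graphs are finite and simple, and all edge-colorings are proper. By Vizing's theorem [7], a graph of maximum degree $\Delta$ has a $(\Delta+1)$-edge-coloring. Discarding the smallest color class leaves a $\Delta$-edge-colorable subgraph with at least a fraction $\Delta/(\Delta+1)$ of the edges. This is tight for $K_{\Delta+1}$ when $\Delta$ is even. The main theorem of Kamiński and Kowalik is the following improvement.

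**Theorem 1** (Kamiński and Kowalik [3]). *Let $G=(V,E)$ be a connected graph of maximum degree $\Delta\in\{4,5,6,7\}$, other than $K_5$ and $K_7$. Then $G$ has a $\Delta$-edge-colorable subgraph with at least*
$$\tfrac56|E|,\qquad \tfrac{23}{27}|E|,\qquad \tfrac{19}{22}|E|,\qquad \tfrac{22}{25}|E|$$
*edges for $\Delta=4,5,6,7$, respectively. Such a subgraph can be found in polynomial time.*

The proof in [3] optimizes a lexicographic potential over partial colorings and develops a structure theory for the components formed by uncolored edges. It then applies discharging, with separate arguments for each $\Delta$ and further reductions for dense subgraphs. I know of no other proof and of no better bounds. Questions 1 and 2 of [3] ask whether $\Delta/(\Delta+1)$ can be beaten for odd $\Delta$, and for even $\Delta$ when $G\neq K_{\Delta+1}$. Both are left open there for all $\Delta\ge8$.

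### What is new

We bound the number of uncolored edges in terms of the number of *vertices of degree $\Delta$*. This gives a stronger statement, which has a direct inductive proof.

**Theorem 2.** *Let $\Delta\ge4$ and $k=\lfloor\Delta/2\rfloor$. Let $G$ have maximum degree at most $\Delta$ and, if $\Delta$ is even, contain no $K_{\Delta+1}$. Let $h(G)$ be the number of vertices of degree $\Delta$. Then one can color, in polynomial time and with $\Delta$ colors, all but at most*
$$\frac{k-1}{2k-1}\,h(G)$$
*edges of $G$.*

**Theorem 2 implies Theorem 1.** A connected graph of maximum degree $\Delta$ that contains $K_{\Delta+1}$ is equal to $K_{\Delta+1}$, so Theorem 2 applies to the graphs in Theorem 1. Since $h(G)\le2|E|/\Delta$, the fraction of colored edges is at least
$$
\rho_\Delta=1-\frac{2(k-1)}{\Delta(2k-1)}=
\begin{cases}
1-\dfrac{\Delta-2}{\Delta(\Delta-1)}&\text{for even }\Delta,\\[2ex]
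1-\dfrac{\Delta-3}{\Delta(\Delta-2)}&\text{for odd }\Delta.
\end{cases}
$$
The first values are as follows.

| $\Delta$ | 4 | 5 | 6 | 7 | 8 | 9 |
|---|---|---|---|---|---|---|
| previous bound [3, 7] | $5/6$ | $23/27$ | $19/22$ | $22/25$ | $8/9$ | $9/10$ |
| $\rho_\Delta$ | $5/6$ | $13/15$ | $13/15$ | $31/35$ | $25/28$ | $19/21$ |

The two bounds agree for $\Delta=4$, and $\rho_\Delta$ is larger in every other column. ∎

Moreover, $\rho_\Delta>\Delta/(\Delta+1)$ for all $\Delta\ge4$, because $(\Delta-2)(\Delta+1)<\Delta(\Delta-1)$ and $(\Delta-3)(\Delta+1)<\Delta(\Delta-2)$. So both questions of [3] have a positive answer for all $\Delta\ge4$.

Sections 2 and 3 prove Theorem 2. They rely on no outside result, not even Vizing's theorem.

### Credit for the ingredients

Lemma 3 below is an application of Vizing's fan argument [7], and I do not claim it as new. Its existence statement follows from a theorem of Puleo [6]. Mkrtchyan and Steffen [5] proved the version with the degree of $z$ in place of $t(z)$, and related fan counts appear in [3]. Coloring edges one vertex at a time is a classical method; see [1]. The induced path in Case 2 is reminiscent of Lovász's proof of Brooks' theorem [4]. The new part is the parity argument on the vertices of degree $\Delta$ in Section 3.

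## 2. Putting back one vertex

From now on $\Delta$ is the number of colors, and all graphs have maximum degree at most $\Delta$. The value of $\Delta$ does not change when we pass to a subgraph.

A vertex is *major* if it has degree $\Delta$, and *minor* otherwise. Let $t(z)$ be the number of major neighbors of $z$. In a partial coloring, a vertex *misses* a color if no edge at that vertex has the color.

**Lemma 3.** *Given a $\Delta$-edge-coloring of $G-z$, one can find in polynomial time a $\Delta$-edge-coloring of all but at most $\lfloor t(z)/2\rfloor$ edges of $G$.*

*Proof.* Consider a partial coloring of $G$ whose uncolored edges are $zv_1,\dots,zv_p$, where $2p>t(z)$. It suffices to show how to color one of these edges while keeping all colored edges colored, possibly with different colors.

A *fan* is a sequence $v_1,\dots,v_j$ of distinct neighbors of $z$ such that each edge $zv_i$ is uncolored or has a color missed by an earlier vertex of the sequence. We first observe:

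> $(\ast)$ If $v_1,\dots,v_j$ is a fan, and $z$ and $v_j$ miss a common color, then one more edge can be colored.

Indeed, give $zv_j$ the common missing color. If $zv_j$ was uncolored, we are done. Otherwise its old color is now missed by $z$ and by some $v_i$ with $i<j$. The sequence $v_1,\dots,v_i$ is still a fan, so we repeat with this shorter fan.

Now extend $v_1,\dots,v_p$ greedily to a maximal fan $v_1,\dots,v_\ell$. By $(\ast)$, we may assume that every color missed by some $v_i$ is present at $z$. By maximality, each such color is one of the $\ell-p$ colors on $zv_{p+1},\dots,zv_\ell$.

The vertex $v_i$ misses $\Delta-\deg(v_i)$ colors if $i>p$, and one more than that if $i\le p$. These numbers add up to at least
$$(\ell-t(z))+p>\ell-p .$$
Hence some color $\beta$ is missed by two vertices of the fan.

Since $p\ge1$, the vertex $z$ misses some color $\alpha$, and by our assumption no $v_i$ misses $\alpha$. The edges colored $\alpha$ or $\beta$ form vertex-disjoint paths and cycles. The vertex $z$ is an end of such a path, and so is every $v_i$ that misses $\beta$. Thus the path $P$ starting at $z$ contains at most one $v_i$ that misses $\beta$.

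Let $v_j$ be the first vertex of the fan that misses $\beta$ and is not on $P$. Interchange $\alpha$ and $\beta$ on the path starting at $v_j$. No edge at $z$ changes color. Each $v_i$ with $i<j$ either lies on $P$ or is incident with both colors, so its missing colors do not change. Therefore $v_1,\dots,v_j$ is still a fan. Now $z$ and $v_j$ both miss $\alpha$, and $(\ast)$ applies.

This step builds one fan, recolors at most one path, and applies $(\ast)$ once. It is needed at most $\deg(z)$ times, so the total time is polynomial. ∎

Let $r(G)$ be the least number of uncolored edges in a partial $\Delta$-edge-coloring of $G$. For every edge $e$ and every vertex $z$,
$$
r(G)\le r(G-e)+1,\qquad\qquad r(G)\le r(G-z)+\lfloor t(z)/2\rfloor. \tag{1}
$$
For the first inequality, leave $e$ uncolored. For the second, take a partial coloring of $G-z$ with set $M$ of uncolored edges. Apply Lemma 3 to $G-M$, in which $z$ has no more major neighbors than it has in $G$. Both constructions take polynomial time and work for any given partial coloring of the smaller graph.

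## 3. Proof of Theorem 2

The *core* of a graph is the subgraph induced by its major vertices. We take $G$ apart by deleting edges and vertices. Following (1), deleting an edge has *cost* $c=1$, and deleting a vertex $z$ has cost $c=\lfloor t/2\rfloor$, where $t=t(z)$ is computed in the current graph.

A deletion removes some number $a$ of vertices from the core, because they are deleted or become minor. The rest of the core is unchanged. Define the *surplus* of the deletion to be $s=a-2c$.

| We delete | The core loses | $a$ | $s$ |
|---|---|---|---|
| an edge of the core | its two ends | $2$ | $0$ |
| a minor vertex | its major neighbors | $t$ | $0$ if $t$ is even, $1$ if $t$ is odd |
| a major vertex | that vertex and its major neighbors | $t+1$ | $1$ if $t$ is even, $2$ if $t$ is odd |

For a sequence of deletions, $a$, $c$ and $s$ denote the totals.

**Claim.** *If $G$ satisfies the hypotheses of Theorem 2 and has at least one vertex, then there is a sequence of one, two or three deletions with*
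$$a\le(2k-1)\,s. \tag{2}$$

*Proof.* If the core is empty, delete any vertex; then $a=s=0$. Otherwise one of the three cases below applies. We use $\Delta\le 2k+1$ and $k\ge2$ throughout.

**Case 1: some major vertex $z$ has $t(z)\ne2k$.** Delete $z$.

- If $t(z)$ is even, then $t(z)\le2k-2$, so $s=1$ and $a\le2k-1$.
- If $t(z)$ is odd, then $s=2$ and $a\le2k+2\le2(2k-1)$.

**Case 2: the core is $2k$-regular and has a component that is not complete.** This component contains a path $zxy$ with $z$ and $y$ nonadjacent. Delete the edge $xy$. Now $z$ is still major and has exactly $2k-1$ major neighbors. Delete $z$. In total, $s=2$ and $a=2k+2\le2(2k-1)$.

**Case 3: every component of the core is a $K_{2k+1}$.** The hypothesis excludes this when $\Delta=2k$, so $\Delta=2k+1$. Fix a component $K$ of the core. Each vertex of $K$ has exactly one neighbor outside $K$, and that neighbor is minor. Since $|K|$ is odd, some minor vertex $y$ has an odd number of neighbors in $K$.

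Call a component of the core *marked* if it contains an odd number of neighbors of $y$. Note that $t(y)\le\deg(y)\le2k$. Delete $y$. Each marked component becomes a complete component of the new core, of even order between $2$ and $2k$. Deleting one vertex of such a component has surplus $2$. It removes that component from the core and leaves the other components unchanged.

- If $t(y)$ is odd, do this for what remains of $K$. In total, $s=1+2=3$ and $a\le4k\le3(2k-1)$.
- If $t(y)$ is even, there is a second marked component besides $K$. Do this for both. In total, $s=0+2+2=4$ and $a\le6k\le4(2k-1)$.

This proves the Claim. ∎

We finish by induction on $|V(G)|+|E(G)|$, the graph with no vertices being trivial. Let $G'$ be the graph left by the deletions of the Claim. As a subgraph of $G$, it satisfies the hypotheses of Theorem 2, and $h(G')=h(G)-a$. By (2),
$$c=\frac{a-s}{2}\le\frac{k-1}{2k-1}\,a .$$
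So (1) and the induction hypothesis give
$$
r(G)\le r(G')+c\le\frac{k-1}{2k-1}\bigl(h(G')+a\bigr)=\frac{k-1}{2k-1}\,h(G).
$$

The proof is also an algorithm. Apply the Claim until no vertex is left; each application only requires inspecting the core and its neighbors. Then undo the deletions in reverse order. Leave each individually deleted edge uncolored, and put back each deleted vertex using Lemma 3, as in the proof of (1). There are at most $|V(G)|+|E(G)|$ deletions, and each is found and undone in polynomial time, even if $\Delta$ is part of the input. The number of uncolored edges is at most the total cost, which is at most $\frac{k-1}{2k-1}h(G)$. This proves Theorem 2, and with it Theorem 1. ∎

## 4. Two remarks

**Sharpness.** The coefficient of $h(G)$ in Theorem 2 is best possible for every even $\Delta\ge 4$ and for $\Delta=5$.

- For $\Delta=2k$, take $K_{2k+1}$ minus an edge. It has $2k-1$ major vertices and $2k^2+k-1$ edges. Each of the $2k$ color classes has at most $k$ edges, so at least $k-1$ edges stay uncolored.
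- For $\Delta=5$, take $K_7$ on $\{1,\dots,7\}$ and remove the edges $12$, $23$, $45$, $67$. This graph has $6$ major vertices and $17$ edges, of which at most $15$ can be colored.

I do not claim that the resulting edge fractions $\rho_\Delta$ are optimal.

**Approximation.** The Maximum $\Delta$-Edge-Colorable Subgraph problem asks for a largest $\Delta$-edge-colorable subgraph of a graph with arbitrary degrees. As Feige, Ofek and Wieder [2] observed, a largest subgraph of maximum degree at most $\Delta$ can be found in polynomial time, and it has at least as many edges as the optimum. Applying Theorem 2 to that subgraph gives a $\rho_\Delta$-approximation algorithm for simple graphs, for every odd $\Delta\ge5$. In particular, the ratios $23/27$ and $22/25$ of [3] for five and seven colors improve to $13/15$ and $31/35$.
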